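\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\depth}{depth}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\title[The $(\star)$-property and ACM schemes]{The $(\star)$-property and arithmetically Cohen--Macaulay schemes in any multiprojective space}
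\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Favacchio and Migliore proved that a finite subset of $\PP^m\times\PP^n$ with the $(\star)$-property is arithmetically Cohen--Macaulay (ACM). We extend their theorem, with the optimal combinatorial hypothesis, to any number of factors and to unions of products of schemes of any dimension. In $(\PP^1)^n$ the converse holds and classifies all zero-dimensional ACM subschemes, reduced or not. We also prove their conjecture that the inclusion property implies the ACM property. In fact a chain of level sets can be replaced by a distributive lattice, and this weaker condition is necessary and sufficient when the first factor is $\PP^1$. As applications we characterize the ACM unions of lines in $\PP^1\times\PP^2$ and disprove their conjecture on points in $\PP^1\times\PP^n$.
\end{abstract}

\maketitle

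\section{Introduction}

Let $X$ be a finite set of points in $\PP^{a_1}\times\dots\times\PP^{a_n}$. Its coordinate ring has dimension $n$, and for $n\ge2$ it need not be Cohen--Macaulay. When it is, $X$ is called arithmetically Cohen--Macaulay (ACM). The simplest information about $X$ is its \emph{pattern}, which records which points share which coordinates. In this paper we determine the patterns that force the ACM property, and we show that they still force it when points are replaced by ACM schemes of any dimension.

For two factors the answer is the $(\star)$-property: together with $(P,Q)$ and $(P',Q')$, the set contains $(P,Q')$ or $(P',Q)$. It characterizes the ACM sets in $\PP^1\times\PP^1$ (see \cite{GMR} and \cite[Theorem 4.11]{GVbook}). Guardo and Van Tuyl \cite{GV} showed that it is sufficient in $\PP^1\times\PP^n$. Favacchio and Migliore \cite[Theorems 3.6 and 3.7]{FM} showed that it is sufficient in $\PP^{a_1}\times\PP^{a_2}$ and described the ideal. For $(\PP^1)^n$, Favacchio, Guardo and Migliore \cite{FGM} introduced a condition $(\star_n)$. By their correction \cite{FGMc}, it is necessary for the ACM property and is sufficient when $n=3$, while an example of Fl\o ystad shows that it is not sufficient when $n=4$.

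The condition that works for all $n$ is that $X$ meets no box with sides of size at most two in a nonempty, proper, centrally symmetric subset. We keep the name $(\star)$-property for it (Definition \ref{def:star}). For subsets of a cube it is Lawrence's total asymmetry \cite{La}, and in general it describes the ample sets of Chepoi and Maat \cite{CM}. Our main result, Theorem \ref{thm:star}, says that \emph{a union of products of schemes, arranged in a pattern with the $(\star)$-property, is ACM as soon as its fibers in each coordinate direction are ACM of the same dimension}. It also gives the ideal and the Hilbert series. For points and fat points the hypothesis on the fibers is automatic, so the $(\star)$-property implies the ACM property in every multiprojective space (Corollary \ref{cor:points}). No weaker condition on the pattern does so (Corollary \ref{cor:optimal}).

In Section \ref{sec:P1n} we prove a converse with no hypothesis on the scheme structure: \emph{a zero-dimensional subscheme of $(\PP^1)^n$ is ACM if and only if it is locally monomial and its pattern has the $(\star)$-property} (Theorem \ref{thm:P1n}).

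The proofs go through the level sets of $X$ over its first coordinates. The \emph{inclusion property} asks that these be ACM and form a chain. It was shown in \cite{FM} to imply the ACM property when $a_1=1$ or $n=2$, and the general case is \cite[Conjecture 3.10]{FM}. We prove the conjecture under a weaker hypothesis, the \emph{lattice property} (Theorem \ref{thm:lattice} and Corollary \ref{cor:inclusion}).

In Section \ref{sec:P1V} we show that the lattice property is also necessary when $a_1=1$. This holds for reduced or fat level schemes of any dimension, and in a form that allows components $\PP^1\times W$ (Theorem \ref{thm:P1V}). It yields a characterization of the ACM unions of lines in $\PP^1\times\PP^2$, a problem treated for special configurations in \cite{FM2}, and a counterexample to \cite[Conjecture 4.12]{FM}, together with the correct statement. Finally, Example \ref{ex:cross} shows that no such description by level sets exists in $\PP^2\times\PP^2$.

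\section{Preliminaries}

We work over an algebraically closed field $k$ of any characteristic. A subscheme $X$ of a multiprojective space with coordinate ring $R$ has a saturated multihomogeneous ideal $I_X$, and $X$ is ACM if $R/I_X$ is Cohen--Macaulay. Unions are scheme-theoretic, and $I_\emptyset=R$. The zero module has infinite depth and counts as Cohen--Macaulay of every dimension. We write $H_M$ for the multigraded Hilbert series of $M$, and $H_X$ for that of $R/I_X$. Series are compared coefficientwise. We put $[t]=\{1,\dots,t\}$.

Throughout, $U$ and $V$ are multiprojective spaces with coordinate rings $A$ and $S$, and tensor products are over $k$. For $Z\subset U$ and $Y\subset V$, the ideal of $Z\times Y$ in $A\otimes S$ is $I_Z\otimes S+A\otimes I_Y$. We use two standard facts about finitely generated graded modules. Depth and dimension are additive under $\otimes$. The condition $\depth\ge\delta$ is preserved by extensions and by kernels of surjections.

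Let $K_1,\dots,K_t\subseteq K$ be multihomogeneous ideals of $S$, and let $\cL$ be the lattice generated by $K,K_1,\dots,K_t$ under sum and intersection. For $T\subseteq[t]$ and $1\le r\le t$ put
\[
M_T=K\cap\bigcap_{i\notin T}K_i,\qquad
K^{(r)}=\bigcap_{|T|=r}\ \sum_{i\in T}K_i,\qquad K^{(t+1)}=K.
\]
The \emph{layers} of $\cL$ are the modules $N_T=M_T/\sum_{T'\subsetneq T}M_{T'}$, for $T\ne\emptyset$. For chains of ideals, filtrations like the one in (iii) below appear in \cite{HNTT}.

\begin{lemma}\label{lem:layers}
Assume that $\cL$ is distributive.
\begin{itemize}
\item[(i)] All layers have depth at least $\delta$ if and only if all modules $K/N$ with $N\in\cL$ do.
\item[(ii)] $K^{(r+1)}/K^{(r)}\cong\bigoplus_{|T|=r}N_T$. For $\emptyset\ne G\subseteq[t]$, the Hilbert series of $K/\sum_{i\in G}K_i$ is $\sum_{T\supseteq G}H_{N_T}$.
\item[(iii)] Let $J_1,\dots,J_t\subseteq A$ be multihomogeneous ideals, and put $J_T=\bigcap_{i\in T}J_i$ and $J_\emptyset=A$. Then
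\[
\mathfrak a:=\bigcap_{i=1}^t(J_i\otimes K+A\otimes K_i)=\sum_{T\subseteq[t]}J_T\otimes M_T,
\]
and $(A\otimes K)/\mathfrak a$ has a filtration by submodules with factors $(A/J_T)\otimes N_T$, one for each $T\neq\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Finitely many subspaces of a vector space generate a distributive lattice if and only if they are spanned by subsets of one basis \cite[Chapter 1, Proposition 7.1]{PP}. Applying this in each multidegree, we find graded subspaces $D_T$ with
\[
K=\bigoplus_{T\subseteq[t]}D_T,\qquad K_i=\bigoplus_{T\not\ni i}D_T,\qquad\text{and hence}\qquad M_T=\bigoplus_{T'\subseteq T}D_{T'}.
\]
Thus $D_T\to N_T$ is bijective. The members of $\cL$ are the ideals
\[
K_\cD=\sum_{T\in\cD}M_T=\bigoplus_{T\in\cD}D_T,
\]
where $\cD$ is a nonempty family of subsets of $[t]$ closed under taking subsets. If $T\ne\emptyset$ is maximal in $\cD$, then $K_\cD/K_{\cD\setminus\{T\}}\cong N_T$ as modules. So each $K/N$ is an iterated extension of layers, and each layer is the kernel of a surjection $K/N\to K/N'$ with $N,N'\in\cL$. This proves (i).

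We have $K^{(r)}=\bigoplus_{|T|<r}D_T$ and $\sum_{i\in G}K_i=\bigoplus_{T\not\supseteq G}D_T$. Hence the natural homomorphism $\bigoplus_{|T|=r}N_T\to K^{(r+1)}/K^{(r)}$ is bijective, and (ii) follows.

Intersecting in each summand $A\otimes D_T$ gives $\mathfrak a=\bigoplus_TJ_T\otimes D_T$. This equals $\sum_TJ_T\otimes M_T$, because $J_T\subseteq J_{T'}$ for $T'\subseteq T$. Finally, start with $\cD=\{\emptyset\}$ and add the other sets one at a time, in order of size. When $T$ is added, the module $\mathfrak a+A\otimes K_\cD$ grows by the quotient of $A\otimes N_T$ by $J_T\otimes N_T$.
\end{proof}

\section{The lattice property and the $(\star)$-property}\label{sec:star}

We begin by weakening the inclusion property.

\begin{definition}
Nonempty subschemes $Y_1,\dots,Y_t\subset V$ have the \emph{lattice property} if their ideals generate, under sum and intersection, a distributive lattice of Cohen--Macaulay ideals of the same height.
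\end{definition}

For finite sets of points this says that all sets obtained from the $Y_i$ by unions and intersections are ACM, and that $I_Y+I_{Y'}=I_{Y\cap Y'}$ for any two of them.

\begin{theorem}\label{thm:lattice}
Let $Y_1,\dots,Y_t\subset V$ have the lattice property. Let $Z_1,\dots,Z_t\subset U$ be nonempty subschemes such that the unions $Z_T=\bigcup_{i\in T}Z_i$, for $T\ne\emptyset$, are ACM of the same dimension. Then $X=\bigcup_iZ_i\times Y_i$ is ACM, and
\[
I_X=\sum_{T\subseteq[t]}I_{Z_T}\otimes I_{\bigcup_{i\notin T}Y_i}.
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:layers} with $K=S$, $K_i=I_{Y_i}$ and $J_i=I_{Z_i}$, so that $\mathfrak a=I_X$. Let $d=\dim S/K_i$ and $e=\dim A/J_i$. By (i) the layers have depth at least $d$. By (iii) the formula holds and the coordinate ring of $X$ has depth at least $e+d$, which is its dimension.
\end{proof}

Write a finite set $X\subset\PP^{a_1}\times V$ as $\bigcup_iP_i\times Y_i$, with the $P_i$ distinct and the $Y_i$ nonempty. We call the $Y_i$ its \emph{level sets}. A chain of ACM sets of points has the lattice property, and finite subsets of $\PP^{a_1}$ are ACM. So we obtain \cite[Conjecture 3.10]{FM}.

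\begin{corollary}\label{cor:inclusion}
A finite subset of $\PP^{a_1}\times\dots\times\PP^{a_n}$ with the inclusion property is ACM.
\end{corollary}

We now turn to a purely combinatorial condition.

\begin{definition}\label{def:star}
A \emph{pattern} is a subset $\cX$ of a product $E_1\times\dots\times E_n$ of finite sets. A \emph{grid} is a product $G=G_1\times\dots\times G_n$ of possibly empty subsets $G_i\subseteq E_i$. A \emph{box} is a grid whose sides have one or two elements. The \emph{antipodal map} of a box exchanges the two elements in every side of size two.

We say that $\cX$ has the \emph{$(\star)$-property} if, for every box $B$ such that $\cX\cap B$ is invariant under the antipodal map, $\cX\cap B$ is either empty or all of $B$.
\end{definition}

The property is preserved by complementation and by intersection with a grid, and it is unaffected by enlarging the $E_i$. A finite set of points in a multiprojective space is a pattern in the product of its projections. For $n=2$ the only forbidden intersections are the diagonals of a square, so we recover the usual $(\star)$-property.

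We need the following theorem. Sets satisfying its second condition are called \emph{lopsided}.

\begin{theorem}[Lawrence \cite{La}; see also \cite{BCDK}]\label{thm:lawrence}
A set $\cX\subseteq\{0,1\}^m$ has the $(\star)$-property if and only if, for every $F\subseteq[m]$, either $\cX$ contains a face of the cube whose set of free coordinates is $F$, or $\cX$ is disjoint from a face whose set of free coordinates is $[m]\setminus F$.
\end{theorem}

The \emph{level sets} of a pattern are the sets $\cX_\alpha=\{q:(\alpha,q)\in\cX\}$, for $\alpha\in E_1$. Its \emph{fibers} in the first direction are the nonempty sets among $T(q)=\{\alpha:(\alpha,q)\in\cX\}$, for $q\in E_2\times\dots\times E_n$. Both notions are defined in the other directions in the same way. Closure properties like those in the next lemma are developed in \cite{CM}; we derive what we need from Theorem \ref{thm:lawrence}.

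\begin{lemma}\label{lem:comb}
Let $\cX$ have the $(\star)$-property, with $n\ge2$. Let $\cA$ and $\cB$ be obtained from its level sets by unions and intersections. Then:
\begin{itemize}
\item[(i)] $\cA$ has the $(\star)$-property;
\item[(ii)] a grid that meets both $\cA$ and $\cB$ meets $\cA\cap\cB$;
\item[(iii)] every fiber of $\cA$ is a fiber of $\cX$ in the same direction.
\end{itemize}
\end{lemma}

\begin{proof}
Call two subsets $\cA,\cB$ of a product \emph{compatible} if the pattern
\[
[\cA,\cB]=(\{0\}\times\cA)\cup(\{1\}\times\cB)
\]
has the $(\star)$-property. A set is compatible with itself exactly when it has the $(\star)$-property, and any two level sets of $\cX$ are compatible.

\emph{Step 1: if $\cA$ and $\cB$ are compatible, then $\cA\cap\cB$ and $\cA\cup\cB$ have the $(\star)$-property.} Restricting to a box, we may assume $\cA,\cB\subseteq\{0,1\}^m$. Given $F\subseteq[m]$, apply Theorem \ref{thm:lawrence} to $[\cA,\cB]$ and to $F$ together with the new coordinate. Either $\cA\cap\cB$ contains a face with free coordinates $F$, or one of $\cA,\cB$ misses a face with free coordinates $[m]\setminus F$. So $\cA\cap\cB$ is lopsided, and has the $(\star)$-property. For the union, take complements.

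\emph{Step 2: if $\cA,\cB,\cC$ are pairwise compatible, then $[\cA,\cC]$ and $[\cB,\cC]$ are compatible.} The pattern to be tested has two new coordinates. Boxes on which one of them is constant are covered by the compatibility of the pairs $(\cA,\cC)$, $(\cB,\cC)$, $(\cA,\cB)$ and $(\cC,\cC)$. On a box $\{0,1\}^2\times B$, invariance means that $\cA\cap B$ and $\cB\cap B$ both equal the antipode of $\cC\cap B$. Since $\cA$ and $\cC$ are compatible, the three sets are then all empty or all equal to $B$.

By the two steps, $\cA\cap\cB$ and $\cA\cup\cB$ are compatible with $\cC$. So a pairwise compatible family remains so when we adjoin the union or the intersection of two members. Hence any two sets as in the statement are compatible, and (i) follows.

For (ii), choose $p\in\cA$ and $q\in\cB$ in the grid, differing in as few coordinates as possible. Let $B$ be the smallest box containing them. Then $\cA\cap B=\{p\}$ and $\cB\cap B=\{q\}$, so $[\cA,\cB]$ meets $\{0,1\}\times B$ in an antipodal pair. This pair must be the whole box, so $p=q$.

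For (iii), fix all coordinates except the first and the $i$-th. By the $(\star)$-property for squares, the subsets of $E_i$ cut out by the various $\cX_\alpha$ form a chain. Their unions and intersections are therefore among them.
\end{proof}

\begin{definition}
For each $i$ and each $\alpha\in E_i$ choose a nonempty closed subscheme $Z_{i,\alpha}\subseteq\PP^{a_i}$, and put $Z_{i,T}=\bigcup_{\alpha\in T}Z_{i,\alpha}$ for $T\subseteq E_i$. The corresponding \emph{realization} of $\cX$ is
\[
X=\bigcup_{p\in\cX}Z_{1,p_1}\times\dots\times Z_{n,p_n}\ \subseteq\ \PP^{a_1}\times\dots\times\PP^{a_n}.
\]
Its \emph{fibers} in direction $i$ are the schemes $Z_{i,T}$, where $T$ is a fiber of $\cX$ in direction $i$.
\end{definition}

The $Z_{i,\alpha}$ may be nonreduced, and they may meet or contain one another. We write $R$ for the coordinate ring of the product, $J_{i,T}\subseteq R$ for the ideal generated by $I_{Z_{i,T}}$, and
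\[
\mu_i(T)=\sum_{T'\subseteq T}(-1)^{|T\setminus T'|}H_{Z_{i,T'}},
\]
a series in the $i$-th variable.

\begin{theorem}\label{thm:star}
Let $X$ be a realization of a nonempty pattern $\cX$ with the $(\star)$-property. Let $\delta_i$ be the least depth of the coordinate ring of a fiber in direction $i$. Then, with $G$ ranging over grids,
\begin{gather}
I_X=\sum_{G\cap\cX=\emptyset}J_{1,E_1\setminus G_1}\cdots J_{n,E_n\setminus G_n},\label{eq:ideal}\\
H_X=\sum_{\emptyset\neq G\subseteq\cX}\mu_1(G_1)\cdots\mu_n(G_n),\label{eq:hilb}\\
\depth R/I_X\ge\delta_1+\dots+\delta_n.\label{eq:depth}
\end{gather}
In particular, if in each direction the fibers are ACM of the same dimension, then $X$ is ACM. If for each $i$ the $Z_{i,\alpha}$ are distinct integral schemes of the same dimension, then $X$ is ACM if and only if all its fibers are ACM.
\end{theorem}

\begin{proof}
We prove the three formulas by induction on $n$. The first two also hold for the empty pattern. For $n=1$, \eqref{eq:ideal} and \eqref{eq:depth} are clear and \eqref{eq:hilb} is M\"obius inversion.

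Let $n\ge2$ and write $R=A\otimes S$ with $A=k[\PP^{a_1}]$. Let $\Lambda$ be the lattice of sets generated by $\emptyset$ and the level sets $\cX_\alpha$. For $\cA\in\Lambda$, let $I(\cA)\subseteq S$ be the ideal of its realization. By Lemma \ref{lem:comb}(i), the inductive hypothesis applies to $\cA$. By Lemma \ref{lem:comb}(ii), a grid misses $\cA\cap\cB$ if and only if it misses $\cA$ or misses $\cB$. So \eqref{eq:ideal} gives the first of the equalities
\[
I(\cA\cap\cB)=I(\cA)+I(\cB),\qquad I(\cA\cup\cB)=I(\cA)\cap I(\cB),
\]
and the second holds by definition. (Products of linear forms are used in a similar way in \cite{FGMc}.) The ideals $I(\cA)$ thus form a distributive lattice. We apply Lemma \ref{lem:layers} with index set $E_1$, $K=S$, $K_\alpha=I(\cX_\alpha)$ and $J_\alpha=I_{Z_{1,\alpha}}$, so that $\mathfrak a=I_X$.

Here $M_T=I(\cA_T)$, where
\[
\cA_T=\bigcup_{\alpha\notin T}\cX_\alpha=\{q:T(q)\not\subseteq T\}.
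\]
A grid $G'$ misses $\cA_T$ exactly when $(E_1\setminus T)\times G'$ misses $\cX$. Hence Lemma \ref{lem:layers}(iii) and induction give \eqref{eq:ideal}. Next,
\[
H_X=\sum_{T\neq\emptyset}H_{Z_{1,T}}H_{N_T}=\sum_{G_1\ne\emptyset}\mu_1(G_1)\sum_{T\supseteq G_1}H_{N_T}.
\]
By Lemma \ref{lem:layers}(ii), the inner sum is the series of $S/I(\bigcap_{\alpha\in G_1}\cX_\alpha)$. Induction gives \eqref{eq:hilb}.

If $T\neq\emptyset$ is not a fiber of $\cX$, then $\bigcap_{T'\subsetneq T}\cA_{T'}=\cA_T$, and so $N_T=0$. Thus only fibers occur in the filtration of Lemma \ref{lem:layers}(iii). By induction and Lemma \ref{lem:comb}(iii), every $S/I(\cA)$ has depth at least $\delta_2+\dots+\delta_n$, and hence so does every layer. This proves \eqref{eq:depth}.

If the fibers in each direction are ACM of the same dimension, then $\dim R/I_X\le\delta_1+\dots+\delta_n$, so $X$ is ACM. For the last assertion, suppose that $X$ is ACM and let $T=T(q)$ be a fiber, say in the first direction. The ideal $\fq\subset S$ of $Z_{2,q_2}\times\dots\times Z_{n,q_n}$ is prime and contains the ideal of no other such product. Inverting $S\setminus\fq$ turns $R/I_X$ into $(A/I_{Z_{1,T}})\otimes\kappa(\fq)$, where $\kappa(\fq)$ is the residue field. This ring is therefore Cohen--Macaulay, and so is $A/I_{Z_{1,T}}$.
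\end{proof}

For $n=2$ and reduced points, this is \cite[Theorems 3.6 and 3.7]{FM}. To treat fat points, let $eP$ denote the scheme defined by $I_P^e$. To the scheme $X$ with ideal $\bigcap_PI_P^{m_P}$ we attach the pattern
\[
\widehat X=\Big\{\big((P_1,e_1),\dots,(P_n,e_n)\big)\ :\ e_i\ge1,\ \ \sum_i(e_i-1)<m_{(P_1,\dots,P_n)}\Big\},
\]
where $m_P=0$ outside the support. If $X$ is reduced, $\widehat X$ is a copy of $X$.

\begin{corollary}\label{cor:points}
A finite subset of $\PP^{a_1}\times\dots\times\PP^{a_n}$ with the $(\star)$-property is ACM. More generally, a fat point scheme $X$ is ACM if $\widehat X$ has the $(\star)$-property.
\end{corollary}

\begin{proof}
In coordinates adapted to $P$, comparing monomials shows that $I_P^m$ is the intersection of the ideals $I_{P_1}^{e_1}+\dots+I_{P_n}^{e_n}$ with $\sum(e_i-1)<m$. So $X$ is the realization of $\widehat X$ by the schemes $e_iP_i$. Its fibers are zero-dimensional subschemes of projective spaces, hence ACM.
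\end{proof}

\section{ACM zero-dimensional schemes in $(\PP^1)^n$}\label{sec:P1n}

In this section we show that Theorem \ref{thm:star} produces every zero-dimensional ACM subscheme of $(\PP^1)^n$.

\begin{definition}
A zero-dimensional scheme $X\subset(\PP^1)^n$ is \emph{locally monomial} if, at each of its points $(P_1,\dots,P_n)$, its ideal is generated by monomials in local equations $z_i$ of the points $P_i\in\PP^1$. Its pattern is
\[
\widehat X=\big\{\big((P_1,e_1),\dots,(P_n,e_n)\big)\ :\ e_i\geq 1,\ \ e_1P_1\times\dots\times e_nP_n\subseteq X\big\}.
\]
\end{definition}

Thus $\widehat X$ lists the monomials $\prod z_i^{e_i-1}$ outside the local ideals, and for fat points it is the pattern defined above. It follows that $X$ is locally monomial exactly when it is a union of schemes $e_1P_1\times\dots\times e_nP_n$, and it is then a realization of $\widehat X$. Moreover, $X\mapsto\widehat X$ preserves unions and intersections of locally monomial schemes.

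Let $n\ge2$, $A=k[x_0,x_1]$ and $S=k[y_{j,0},y_{j,1}:2\le j\le n]$. Given $X$, we choose coordinates so that $x_0$ and the $y_{j,0}$ vanish at no point of $X$, and put $\Theta=k[y_{2,0},\dots,y_{n,0}]$. The key step is the following factorization. For $n=2$ it is close to Lazard's description of Gr\"obner bases in two variables \cite{Laz}.

\begin{proposition}\label{prop:factor}
Let $X\subset(\PP^1)^n$ be any zero-dimensional ACM scheme. There are a multihomogeneous $\Theta$-basis $\{U_b\}_{b\in\N^{n-1}}$ of $S$ and nonzero forms $F_b\in A$, almost all equal to $1$, such that
\[
I_X=\bigoplus_b F_bA\otimes\Theta U_b .
\]
\end{proposition}

\begin{proof}
The forms $x_0,y_{2,0},\dots,y_{n,0}$ are a system of parameters of $R/I_X$, hence a regular sequence on it. Let $\mathfrak p$ be the ideal they generate. Then $I_X/\mathfrak pI_X$ is isomorphic to the image $\mathfrak n$ of $I_X$ in $R/\mathfrak p=k[x_1,y_{2,1},\dots,y_{n,1}]$. This ideal has finite colength, and it is monomial because it is $\N^n$-graded. Let $a(b)$ be the least $a$ such that the monomial of degree $(a,b)$ lies in $\mathfrak n$; it is zero for almost all $b$. Lift that monomial to a form $G_b\in I_X$. By Nakayama's lemma, the $G_b$ generate $I_X$ as a module over $A\otimes\Theta$.

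Set $x_0=y_{j,0}=1$. We obtain an ideal $I\subset k[x,y_2,\dots,y_n]$ and polynomials
\[
g_b=f_b(x)\,y^b+(\text{terms in $y^c$ with $c<b$}),\qquad \deg_xg_b=\deg f_b=a(b),
\]
where $f_b$ is monic and exponents are ordered componentwise. Homogenizing shows the following.
\begin{equation}\label{eq:span}
\parbox{0.8\textwidth}{An element of $I$ that involves only monomials $y^c$ with $c\le b$ is a $k[x]$-linear combination of the $g_c$ with $c\le b$.}
\end{equation}
Applying this to $y^{b-c}g_c$, we see that $f_b$ divides $f_c$ whenever $c\le b$.

We claim that $g_b=f_bu_b$ with $u_b\in k[y_2,\dots,y_n]$. This is clear for $b=0$. Assume it for all $c<b$. By triangularity, the $u_c$ with $c<b$ form a basis of the span of the $y^c$ with $c<b$. So
\[
g_b=f_by^b+\sum_{c<b}q_c(x)u_c,\qquad\deg q_c\le\deg f_b .
\]
Fix $c_0<b$. There is $j$ such that $c_0\le b'$, where $y^b=y_jy^{b'}$. Write $y_ju_{b'}=y^b+\sum_{c<b}\gamma_cu_c$ with $\gamma_c\in k$. Then $I$ contains
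\[
\frac{f_{b'}}{f_b}\,g_b-y_jg_{b'}=\sum_{c<b}\Big(\frac{f_{b'}}{f_b}\,q_c-\gamma_cf_{b'}\Big)u_c .
\]
This polynomial does not involve $y^b$, so by \eqref{eq:span} it is a $k[x]$-linear combination of the $f_cu_c$ with $c<b$. The coefficient of $u_{c_0}$ is therefore divisible by $f_{c_0}$, and hence by $f_{b'}$. It follows that $f_b$ divides $q_{c_0}$. By the degree bound, $q_{c_0}$ is a constant multiple of $f_b$. This proves the claim.

Homogenizing, $G_b=F_bU_b$. Modulo the $y_{j,0}$, the $U_b$ are the monomials in the $y_{j,1}$, so they form a $\Theta$-basis of $S$.
\end{proof}

\begin{theorem}\label{thm:P1n}
A zero-dimensional subscheme $X\subset(\PP^1)^n$ is ACM if and only if it is locally monomial and $\widehat X$ has the $(\star)$-property. In particular, a finite subset of $(\PP^1)^n$ is ACM if and only if it has the $(\star)$-property.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:star}. We prove necessity by induction on $n$, the case $n=1$ being trivial.

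Use Proposition \ref{prop:factor}. For $\alpha=(P,e)$, where $P\in\PP^1$ has equation $L$ and $e\ge1$, put
\[
K_\alpha=\bigoplus_{b\,:\,L^e\nmid F_b}\Theta U_b .
\]
This is the smallest subspace $N\subseteq S$ with $I_X\subseteq L^eA\otimes S+A\otimes N$. In other words, it is spanned by the coordinates of the elements of the image of $I_X$ in the free $S$-module $(A/L^eA)\otimes S$. So it is an ideal.

Every ideal $N$ obtained from the $K_\alpha$ by sums and intersections is spanned over $\Theta$ by almost all the $U_b$. Hence $S/N$ is a free $\Theta$-module of finite rank, and $N$ is the saturated ideal of an empty or zero-dimensional ACM subscheme of $(\PP^1)^{n-1}$. By induction, all these schemes are locally monomial and their patterns have the $(\star)$-property.

Let $Y_\alpha$ be the scheme defined by $K_\alpha$. Comparing the summands $A\otimes\Theta U_b$ gives $I_X=\bigcap_\alpha(L^eA\otimes S+A\otimes K_\alpha)$. That is, $X=\bigcup_\alpha eP\times Y_\alpha$, so $X$ is locally monomial. By the minimality of $K_\alpha$, we have $eP\times Z\subseteq X$ if and only if $Z\subseteq Y_\alpha$. So the level sets of $\widehat X$ are the patterns $\widehat Y_\alpha$.

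If $n=2$, the homogeneous ideals $K_\alpha$, $K_\beta$ and $K_\alpha+K_\beta$ are principal. Hence one of $K_\alpha,K_\beta$ contains the other. The level sets form a chain, and $\widehat X$ has the $(\star)$-property.

Let $n\ge3$. The argument above applies in every direction, so the $(\star)$-condition holds on each box with a side of size one. Suppose that $\widehat X$ meets a box $\{\alpha,\beta\}\times B$ in an invariant set. Then $\cA=\widehat Y_\alpha\cap B$ and $\cB=\widehat Y_\beta\cap B$ are antipodal to each other. The sets $\cA\cap\cB$ and $\cA\cup\cB$ are invariant, and they are cut out on $B$ by the patterns of $Y_\alpha\cap Y_\beta$ and $Y_\alpha\cup Y_\beta$. So each of them is empty or equal to $B$. We are done unless $\cA$ and $\cB$ partition $B$ into two nonempty sets. In that case some $p\in\cA$ and $q\in\cB$ differ in exactly one coordinate, and $\widehat X$ meets the box $\{\alpha,\beta\}\times\{p,q\}$ in a diagonal. This box has a side of size one, a contradiction.
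\end{proof}

The next corollary shows that the hypothesis of Corollary \ref{cor:points} is optimal in two senses. The $(\star)$-property follows from every sufficient condition for the ACM property that passes to intersections with grids, and from every one that depends only on the pattern.

\begin{corollary}\label{cor:optimal}
For a finite set $X\subset\PP^{a_1}\times\dots\times\PP^{a_n}$, the following are equivalent:
\begin{itemize}
\item[(a)] $X$ has the $(\star)$-property;
\item[(b)] $X\cap G$ is ACM for every grid $G$;
\item[(c)] $X\cap B$ is ACM for every box $B$;
\item[(d)] every subset of $\PP^{a_1}\times\dots\times\PP^{a_n}$ with the same pattern as $X$, up to relabeling each $E_i$, is ACM.
\end{itemize}
\end{corollary}

\begin{proof}
By Corollary \ref{cor:points}, (a) implies (b) and (d). Clearly (b) implies (c). A box lies in a product of lines, so (c) implies (a) by Theorem \ref{thm:P1n}. Every pattern can be realized by points in a product of lines, so (d) implies (a) as well.
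\end{proof}

\begin{example}
Fl\o ystad's set in \cite{FGMc} has the pattern
\[
\{0000,\ 1000,\ 1100,\ 1110,\ 1111,\ 0111,\ 0011,\ 0001\}.
\]
It is invariant under the antipodal map, which explains why it is not ACM. The condition $(\star_n)$ excludes only antipodal pairs and their complements, and so does not detect it.
\end{example}

\begin{example}
Outside $(\PP^1)^n$, a zero-dimensional ACM scheme need not be a union of products. Let $X\subset\PP^1\times\PP^2$ be defined by
\[
(x_1^2,\ x_1y_1-x_0y_2,\ x_1y_2,\ y_1^2,\ y_1y_2,\ y_2^2).
\]
It has length $4$, so $R/I_X$ has rank $4$ over $k[x_0,y_0]$. This module is generated by $1,x_1,y_1,y_2$, so it is free and $X$ is ACM. In the chart $x_0=y_0=1$, a union of products supported at the origin has an ideal that is homogeneous in $x_1$. The ideal of $X$ contains $x_1y_1-y_2$ but not $y_2$.
\end{example}

\begin{remark}
A zero-dimensional ideal $I\subset k[z_1,\dots,z_n]$ has the same initial ideal for all term orders if and only if it has a Gr\"obner basis in which each leading monomial is divisible by the other monomials of its polynomial \cite{DHRS,AH}. Let $X\subset(\PP^1)^n$ be the scheme defined by $I$. The condition says that the ideal $\mathfrak n$ in the proof of Proposition \ref{prop:factor} has colength $\deg X$, that is, that $X$ is ACM. So Theorem \ref{thm:P1n} also classifies these ideals. The cases of subsets of $\{0,1\}^n$ and of $k^2$ were known; see \cite{Me} and \cite{AH}, respectively.
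\end{remark}

\section{ACM subschemes of $\PP^1\times V$}\label{sec:P1V}

We now prove the converse of Theorem \ref{thm:lattice} when $U=\PP^1$. Here $V$ is any multiprojective space and $R=S[x_0,x_1]$.

\begin{notation}\label{not:P1V}
Let $t\geq1$ and
\[
X=(\PP^1\times W)\cup\bigcup_{i=1}^te_iP_i\times Y_i\ \subset\ \PP^1\times V,
\]
where the pairs $(P_i,e_i)$ are distinct. Put $K=I_W$, $I_i=I_{Y_i}$ and $K_i=K\cap I_i$, and let $\cQ$ be the set of associated primes of the $I_i$. We assume the following.
\begin{itemize}
\item[(1)] Each $S/I_i$ is nonzero and unmixed of dimension $d$. Either $W=\emptyset$ or $\dim S/K=d-1$.
\item[(2)] If $e_i>1$, then $(P_i,e_i-1)=(P_j,e_j)$ for some $j$ with $Y_j\supseteq Y_i$.
\item[(3)] For each $\fq\in\cQ$, the ideals $I_1S_\fq,\dots,I_tS_\fq$ form a chain.
\end{itemize}
For $1\le r\le t$, let $Y^{(r)}$ be the scheme with associated primes in $\cQ$ whose ideal at each $\fq\in\cQ$ is the $r$-th smallest member of this chain, counted with repetitions. If the $Y_i$ are reduced, $Y^{(r)}$ is the union of the components shared by at least $r$ of them.
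\end{notation}

Apart from the products $\PP^1\times W$ themselves, every reduced equidimensional subscheme whose components are products has this form. The components may also carry multiplicities. Indeed, if $L$ is a linear form on $\PP^1$ and $\fq\subset S$ is prime, the symbolic powers satisfy
\[
(L,\fq)^{(m)}=\bigcap_{e=1}^m\big(L^e,\fq^{(m+1-e)}\big).
\]

\begin{theorem}\label{thm:P1V}
In Notation \ref{not:P1V}, let $\cL$ be the lattice generated by $K,K_1,\dots,K_t$. The following are equivalent:
\begin{itemize}
\item[(a)] $X$ is ACM;
\item[(b)] $W$ is ACM, and $K/N$ is Cohen--Macaulay of dimension $d$ for every $N\in\cL$;
\item[(c)] $W$ is ACM, each $K/(K\cap I_{Y^{(r)}})$ is Cohen--Macaulay of dimension $d$, and
\begin{equation}\label{eq:sum}
\sum_{i=1}^tH_{W\cup Y_i}=\sum_{r=1}^tH_{W\cup Y^{(r)}}.
\end{equation}
\end{itemize}
When they hold, $\cL$ is distributive. In particular, if $W=\emptyset$, then $X$ is ACM if and only if $Y_1,\dots,Y_t$ have the lattice property.
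\end{theorem}

\begin{proof}
By (1), $KS_\fq=S_\fq$ for $\fq\in\cQ$. Suppose that $\bigcap_iK_i\subseteq N\subseteq K$ and that $K/N$ is Cohen--Macaulay of dimension $d$. Then the associated primes of $K/N$ lie in $\cQ$, so
\begin{equation}\label{eq:pure}
N=\{f\in K: f\in NS_\fq\text{ for all }\fq\in\cQ\}.
\end{equation}

\emph{(b) implies (a).} By \eqref{eq:pure} and (3), localization embeds $\cL$ in a product of chains, so $\cL$ is distributive. Apply Lemma \ref{lem:layers} with $J_i=I_{e_iP_i}$. Then $\mathfrak a=I_X$, and $KR/I_X$ has depth at least $d+1$. So does $R/KR=(S/K)[x_0,x_1]$. Since $\dim R/I_X=d+1$, the scheme $X$ is ACM.

\emph{(a) implies (c).} Choose coordinates with $P_i=[1:\lambda_i]$, so that $x_0$ is a nonzerodivisor on $R/I_X$. For a polynomial $g$ in $x$, let $\ell_i(g)$ be the coefficient of $(x-\lambda_i)^{e_i-1}$ in its expansion at $\lambda_i$. By (2), setting $x_0=1$ and $x_1=x$ turns $I_X$ into
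\[
\mathfrak b=\{g\in K[x]:\ell_i(g)\in K_i\text{ for all }i\}.
\]
Hermite interpolation gives $K[x]/\mathfrak b\cong\bigoplus_iK/K_i$ as graded $S$-modules, where $x$ has degree zero.

Let $C_r\subseteq K$ be the ideal of coefficients of $x^{r-1}$ in the elements of $\mathfrak b$ of degree less than $r$ in $x$. It contains $\bigcap_iK_i$. Also $C_r=K$ for $r>t$, since $K\prod_i(x-\lambda_i)\subseteq\mathfrak b$. Filtering $K[x]/\mathfrak b$ by the degree in $x$, we get
\begin{equation}\label{eq:count}
\sum_{i=1}^tH_{K/K_i}=\sum_{r=1}^tH_{K/C_r}.
\end{equation}
Since $R/(I_X,x_0)=\bigoplus_{r\ge1}(S/C_r)x_1^{r-1}$, there is an exact sequence of $S[x_1]$-modules
\[
0\to\bigoplus_{r=1}^t(K/C_r)x_1^{r-1}\to R/(I_X,x_0)\to(S/K)[x_1]\to0 .
\]
The middle term is Cohen--Macaulay of dimension $d$. Inverting $x_1$ kills the left term, so $S/K$ is Cohen--Macaulay. Then the right term has depth at least $d$, and hence so does the left term. The latter is finite over $S$, so each $K/C_r$ is a Cohen--Macaulay $S$-module of dimension $d$.

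By \eqref{eq:count}, it remains to show that $C_r=K\cap I_{Y^{(r)}}$. By \eqref{eq:pure}, this can be checked at each $\fq\in\cQ$. Renumber so that $I_1S_\fq\subseteq\dots\subseteq I_tS_\fq$ and each pair $(P,e-1)$ precedes $(P,e)$; this is possible by (2) and (3). The Newton polynomials $\omega_r=\prod_{i<r}(x-\lambda_i)$ satisfy $\ell_i(\omega_r)=0$ for $i<r$ and $\ell_r(\omega_r)\ne0$. By this triangularity, $\sum_{r=1}^tc_r\omega_r$ lies in $\mathfrak b_\fq$ if and only if $c_r\in I_rS_\fq$ for all $r$. Hence $C_rS_\fq=I_rS_\fq$, as required.

\emph{(c) implies (b).} We use Edmonds' greedy construction for submodular functions \cite{Ed}. Let $\Omega$ be the set of all primary components of the $I_i$. Put $\Omega_i=\{\fc\in\Omega:I_i\subseteq\fc\}$, and let $\Omega^{(r)}$ consist of the elements lying in at least $r$ of the $\Omega_i$. For $\Sigma\subseteq\Omega$ put
\[
K(\Sigma)=K\cap\bigcap_{\fc\in\Sigma}\fc,\qquad h(\Sigma)=H_{K/K(\Sigma)}.
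\]
Then $K(\Omega_i)=K_i$, and $K(\Omega^{(r)})=K\cap I_{Y^{(r)}}$ by (3). Since $K(\Sigma\cup\Sigma')=K(\Sigma)\cap K(\Sigma')$, we have
\begin{equation}\label{eq:submod}
h(\Sigma\cup\Sigma')+h(\Sigma\cap\Sigma')\le h(\Sigma)+h(\Sigma'),
\end{equation}
with equality if and only if $K(\Sigma)+K(\Sigma')=K(\Sigma\cap\Sigma')$.

List $\Omega$ as $\fc_1,\fc_2,\dots$ so that every $\Omega^{(r)}$ is an initial segment. Let $\Sigma_j=\{\fc_1,\dots,\fc_j\}$, and define the additive function
\[
w(\Sigma)=\sum_{\fc_j\in\Sigma}\big(h(\Sigma_j)-h(\Sigma_{j-1})\big).
\]
Applying \eqref{eq:submod} to $\Sigma\cap\Sigma_j$ and $\Sigma_{j-1}$ for each $\fc_j\in\Sigma$, and summing, gives $w(\Sigma)\le h(\Sigma)$. Call $\Sigma$ \emph{tight} if equality holds. Initial segments are tight, so \eqref{eq:sum} gives
\[
\sum_iw(\Omega_i)=\sum_rw(\Omega^{(r)})=\sum_rh(\Omega^{(r)})=\sum_ih(\Omega_i).
\]
Hence every $\Omega_i$ is tight. If $\Sigma$ and $\Sigma'$ are tight, the right side of \eqref{eq:submod} equals $w(\Sigma\cup\Sigma')+w(\Sigma\cap\Sigma')$, which is at most the left side. So their union and intersection are tight, and equality holds in \eqref{eq:submod}.

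It follows that $\Sigma\mapsto K(\Sigma)$ maps the lattice of sets generated by $\emptyset$ and the $\Omega_i$ onto $\cL$, taking unions to intersections and intersections to sums. Therefore $\cL$ is distributive and $K^{(r)}=K(\Omega^{(r)})$. By (c), the modules $K^{(r+1)}/K^{(r)}$ have depth at least $d$. By Lemma \ref{lem:layers}(ii) so do all the layers, and Lemma \ref{lem:layers}(i) gives (b).
\end{proof}

Conditions (b) and (c) do not involve the positions of the points $P_i$. Together with Theorem \ref{thm:lattice}, the theorem shows that the lattice property is the exact hypothesis for Corollary \ref{cor:inclusion}: the level sets of a finite set $X\subset\PP^{a_1}\times V$ have it if and only if $X$ is ACM for every choice of distinct first coordinates. For the converse direction, choose them on a line.

Our first application covers all unions of lines $\PP^1\times Q$ and $P\times\ell$ in $\PP^1\times\PP^2$, with arbitrary multiplicities. (A union of lines of the first kind alone is always ACM.)

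\begin{corollary}\label{cor:lines}
In Notation \ref{not:P1V}, let $V=\PP^2$, let $Y_i$ be the curve $g_i=0$, and let $W$ be zero-dimensional or empty. Let $G_r$ be the form in which each irreducible factor has the $r$-th largest of its exponents in $g_1,\dots,g_t$. Then $X$ is ACM if and only if every ideal $I_W+(G_r)$ is saturated and \eqref{eq:sum} holds.
\end{corollary}

\begin{proof}
Here $d=2$, $W$ is ACM, and $Y^{(r)}$ is defined by $G_r$. The module $K/(K\cap(G_r))$ is the kernel of $S/(G_r)\to S/(K+(G_r))$. It has depth at least $2$ exactly when the target has positive depth.
\end{proof}

Next we return to the setting of \cite[Section 4]{FM}. We write $h_Y$ for the Hilbert function of $Y\subset\PP^m$. Recall that $Y$ is in \emph{uniform position} if $h_{Y'}(j)=\min\{|Y'|,h_Y(j)\}$ for all $Y'\subseteq Y$ and all $j$. General points have this property.

\begin{corollary}\label{cor:uniform}
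Let $X\subset\PP^1\times\PP^m$ be a finite set with level sets $Y_1,\dots,Y_t$, whose union $Y$ is in uniform position. Then $X$ is ACM if and only if, for every $j\geq 0$, there is a set $B\subseteq Y$ of $h_Y(j)$ points such that each $Y_i$ contains $B$ or is contained in $B$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:P1V}, $X$ is ACM if and only if \eqref{eq:sum} holds. Fix $j$ and put $s=h_Y(j)$. For $B\subseteq Y$ with $|B|=s$, we have $\sum_i|Y_i\cap B|=\sum_r|Y^{(r)}\cap B|$. Since the $Y^{(r)}$ form a chain, the maximum of this number is $\sum_r\min\{|Y^{(r)}|,s\}$. So \eqref{eq:sum} holds in degree $j$ exactly when some $B$ satisfies $|Y_i\cap B|=\min\{|Y_i|,s\}$ for all $i$.
\end{proof}

\begin{example}
Suppose that $Y$ is general and that $X$ does not have the inclusion property. Put $N_1=|\bigcap_iY_i|$ and $N_0=|Y|-N_1$. By \cite[Theorem 4.11]{FM}, $X$ is ACM if
\[
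\binom jm\le N_1\le\binom{j+1}m-N_0\qquad\text{for some }j,
\]
and \cite[Conjecture 4.12]{FM} predicts the converse. Take four general points $Q_1,\dots,Q_4\in\PP^2$ and the level sets
\[
Y_1=\{Q_1,Q_2\},\qquad Y_2=\{Q_1,Q_3\},\qquad Y_3=\{Q_1,Q_2,Q_3,Q_4\}.
\]
The values of $h_Y$ are $1,3,4$. The sets $\{Q_1\}$, $\{Q_1,Q_2,Q_3\}$ and $Y$ show that these eight points are ACM. But $N_1=1$ and $N_0=3$, and no $j$ satisfies both $\binom j2\le1$ and $\binom{j+1}2\ge4$. So the conjecture is false.
\end{example}

The last example shows that the factor $\PP^1$ is essential in Theorem \ref{thm:P1V}. In $\PP^2\times\PP^2$ the ACM property is not determined by the level sets, even together with the Hilbert functions of all subsets of the first coordinates.

\begin{example}\label{ex:cross}
For $1\le i\le5$ let $P_i=[1:s_i:s_i^2]$ and $Q_i=[1:u_i:u_i^2]$, where the $s_i$ are distinct and the $u_i$ are distinct. Let $X$ consist of the points $(P_i,Q_j)$ other than $(P_1,Q_1),\dots,(P_4,Q_4)$. We claim that
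\[
X\text{ is ACM}\iff\det\,(1,\ s_i,\ u_i,\ s_iu_i)_{1\le i\le4}\ne0 .
\]
With the $Q_i$ fixed, this holds for general $s_i$ and fails for $s_i=u_i$. In both cases the $P_i$ are five points with no three on a line.

Let $L_a,L'_b\subseteq k^5$ be the spaces of values of forms of degree $a$ at the $P_i$ and of degree $b$ at the $Q_i$. They equal $k^5$ in degrees at least $2$. Identify $(R/I_X)_{a,b}$ with the space $F_{a,b}$ of restrictions to $X$ of the functions in $L_a\otimes L'_b$. The parameters $x_0,y_0$ act as the inclusions between these spaces. So they form a regular sequence if and only if $F_{a,b}=F_{a,2}\cap F_{2,b}$ for $a,b\in\{0,1\}$.

A function in $F_{a,2}\cap F_{2,b}$ has one extension in $L_a\otimes k^5$ and one in $k^5\otimes L'_b$. They are unique, because every row and column of $X$ has at least four points. The function lies in $F_{a,b}$ exactly when they agree. Thus the condition is that $L_a\otimes k^5+k^5\otimes L'_b$ contains no nonzero function supported on the four deleted points. In terms of the standard basis $\varepsilon_i$ of $k^5$, the tensors $\varepsilon_i\otimes\varepsilon_i$ with $i\le4$ must be independent in $(k^5/L_a)\otimes(k^5/L'_b)$.

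This is automatic if $a=0$ or $b=0$, since $\varepsilon_1,\dots,\varepsilon_4$ are then independent in one factor and nonzero in the other. For $a=b=1$, recall that $\sum_if(s_i)/\prod_{j\ne i}(s_i-s_j)=0$ whenever $\deg f\le3$. This identifies $k^5/L_1$ with $k^2$, sending $\varepsilon_i$ to a nonzero multiple of $(1,s_i)$. The same holds for $L'_1$, and the claim follows.
\end{example}

\end{document}
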